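\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Concentration and the Malliavin determinant]{Concentration of polynomial random vectors and the Malliavin determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=(f_1,\ldots,f_k)$ be a vector of polynomials of degree at most $d$ in finitely or infinitely many Gaussian variables. Let $\Delta_f$ be its Malliavin determinant and $V(f)$ the geometric mean of $\Delta_f^{1/2}$. We prove that, for every $t\ge1$, the vector $f$ lies with probability at least $1-e^{-t^2}$ in a set of Lebesgue measure at most
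\[
(Ct)^{kd}\,V(f),
\]
where $C$ is an absolute constant. This reverses the multidimensional Carbery--Wright inequality for each individual $f$. It determines the critical weak Lorentz norm of the density of $f$ up to an absolute factor, and shows that the entropy of $f$ equals $\log V(f)+O(kd)$.

We also show that $\E\Delta_f$ is equivalent to the determinant of the covariance matrix, suitably minimized over polynomial changes of variables in $\R^k$. This is a two-sided version, valid for all $k$, of the inequality proposed by Nourdin, Nualart, and Poly, which in its original form fails for $k>2$. The same function of finitely many moments gives the order of the best constant in the multidimensional Carbery--Wright inequality for every log-concave measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^\infty$. Let $\mathcal P_d(\gamma)$ be the sum of the Wiener chaoses of orders at most $d$, that is, the $L^2(\gamma)$-closure of the polynomials of degree at most $d$ in finitely many variables. For $f=(f_1,\ldots,f_k)\in\mathcal P_d(\gamma)^k$, the Malliavin determinant is
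\[
\Delta_f:=\det\bigl(\langle\nabla f_i,\nabla f_j\rangle\bigr)_{i,j\le k}.
\]
By a theorem of Nourdin, Nualart, and Poly \cite{NNP}, the law of $f$ has a density unless $\Delta_f\equiv0$, and in the latter case it is carried by an algebraic hypersurface. So the law of $f$ determines whether $\Delta_f$ vanishes. Seeking a quantitative form of this fact, they asked whether
\begin{equation}\label{eq-NNP}
\int\Delta_f\,d\gamma\ge c(k,d)\det\Cov_\gamma(f)
\end{equation}
when all the components lie in the chaos of order $d$.

For $k=2$, this was proved in \cite{NNP} for $d=2$ and by Nualart and Tudor \cite{NT} for $d\le4$. For all $d$, Kosov first obtained a weaker estimate \cite{Kos1} and then \eqref{eq-NNP} itself \cite{Kos2}. Both of his results extend to product measures with bounded marginal densities.

For $k>2$, the estimate \eqref{eq-NNP} is false, and for components of different orders it is false already for $k=2$, see \cite{NT,Kos2}. For instance, let
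\[
f=\bigl(x_1^2-1,\ x_1x_2,\ x_2^2-1+\varepsilon(x_3^2-1)\bigr).
\]
Then $\det\Cov_\gamma(f)\ge4$, while $\Delta_f^{1/2}=4|\varepsilon x_1^2x_3|$. The law is concentrated near a quadratic cone, which the covariance matrix does not detect.

In one direction, the effect of $\Delta_f$ on the law is well understood: a lower bound for $\Delta_f$ gives an upper bound for $\gamma(f\in A)$ in terms of the volume of $A$, see \cite{NNP,BKZ,KZ,Kos1}. In particular, Kosov and Zhukova \cite{KZ} obtained weak Lorentz estimates for polynomial images of log-concave measures under an algebraic nondegeneracy condition. The failure of \eqref{eq-NNP} leaves the following two questions.

\smallskip\noindent
{\bf Question 1.} Does a small Malliavin determinant force the law of $f$ to concentrate on a set whose volume is of order $\Delta_f^{1/2}$, regardless of the number of variables?

\smallskip\noindent
{\bf Question 2.} Is there a function of finitely many moments of $f$ that is equivalent to $\int\Delta_f\,d\gamma$, with constants depending only on $k$ and $d$?

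\smallskip
We answer both questions affirmatively for all $k$ and $d$.

\subsection{Main results}
Throughout, $k\ge1$ and $d\ge2$ are integers, and
\[
\alpha:=\frac1{k(d-1)+1}.
\]
When $\Delta_f\not\equiv0$, we set
\[
V(f):=\exp\Bigl(\frac12\int\log\Delta_f\,d\gamma\Bigr).
\]
By Lemma~\ref{lem-CW} below, $V(f)^2\le\int\Delta_f\,d\gamma\le C(k,d)V(f)^2$. Our first result answers Question~1.

\begin{theorem}\label{th-conc}
There is an absolute constant $C$ with the following property. For every $f\in\mathcal P_d(\gamma)^k$ with $\Delta_f\not\equiv0$ and every $t\ge1$, there is a Borel set $S\subset\R^k$ such that
\[
\gamma(f\notin S)\le e^{-t^2}
\quad\text{and}\quad
\lambda_k(S)\le(Ct)^{kd}\,V(f).
\]
\end{theorem}

For $k=1$, this is a form of the usual tail estimate for Gaussian polynomials. Applying that estimate to each component gives a box whose volume is governed by $\prod_j\|\nabla f_j\|_{L^2(\gamma)}$. Theorem~\ref{th-conc} replaces this product by the volume spanned by the gradients, which can be arbitrarily smaller. The power $t^{kd}$ is optimal, as $f=(x_1^d,\ldots,x_k^d)$ shows. Bounds for the volume of a polynomial image in terms of the differential belong to the quantitative Sard theory of Yomdin \cite{Yom}, where the constants depend on the number of variables.

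Let $\varrho_f$ be the density of $f$ and let $h(f):=-\int\varrho_f\log\varrho_f\,d\lambda_k$ be its entropy.

\begin{theorem}\label{th-two-sided}
There are absolute constants $c,C>0$ such that, for every $f\in\mathcal P_d(\gamma)^k$ with $\Delta_f\not\equiv0$,
\begin{equation}\label{eq-lorentz}
c\,V(f)^{-\alpha}\le\sup_{0<\lambda_k(A)<\infty}\frac{\gamma(f\in A)}{\lambda_k(A)^\alpha}\le C\,V(f)^{-\alpha}
\end{equation}
and
\begin{equation}\label{eq-equip}
\gamma\Bigl(\bigl|\log\bigl(V(f)\varrho_f(f)\bigr)\bigr|\ge kd\,t\Bigr)\le Ce^{-t/2}\quad\text{for all }t>0.
\end{equation}
In particular,
\begin{equation}\label{eq-entropy}
\Bigl|h(f)-\frac12\int\log\Delta_f\,d\gamma\Bigr|\le Ckd.
\end{equation}
\end{theorem}

The supremum in \eqref{eq-lorentz} is a norm of $\varrho_f$ in the weak Lorentz space $L^{\frac1{1-\alpha},\infty}(\R^k)$, the space that appears in \cite{Kos1}. The upper bound in \eqref{eq-lorentz} follows the scheme of \cite{KZ,Kos1}. The new part is the matching lower bound. The difference in \eqref{eq-entropy} is additive over groups of components depending on disjoint sets of variables, so the linear growth in $k$ cannot be improved.

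We record two consequences. For a $j$-dimensional submanifold $\Sigma\subset\R^n$, a point $a\in\R^n$, and $s>0$, define the Gaussian area by
\[
\mathcal A_{a,s}(\Sigma):=(2\pi s)^{-j/2}\int_\Sigma e^{-|x-a|^2/(2s)}\,\vol_j(dx),
\qquad \mathcal A:=\mathcal A_{0,1}.
\]
For a polynomial mapping $f\colon\R^n\to\R^k$, let $\Sigma_f(y):=\{f=y,\ \Delta_f>0\}$.

\begin{corollary}\label{cor-main}
Let $X$ be a standard Gaussian vector in $\R^n$ and let $f\colon\R^n\to\R^k$ be a polynomial mapping of degree at most $d$. Then, with an absolute constant $C$,
\begin{equation}\label{eq-cond-exp}
\E\bigl|\E(X\mid f(X))\bigr|^2\le Ckd.
\end{equation}
If $\Delta_f\not\equiv0$, then also
\begin{equation}\label{eq-fibres}
\mathbb P\Bigl(\mathcal A\bigl(\Sigma_f(f(X))\bigr)\le s^{kd}\Bigr)\le Cs^{1/3}\quad\text{for all }s>0.
\end{equation}
\end{corollary}

For a linear mapping of rank $k$, the left-hand side of \eqref{eq-cond-exp} equals $k$. Thus $k$ exact polynomial measurements explain at most $Cd$ times as much of the variance of $X$ as $k$ linear ones. The estimate \eqref{eq-fibres} says that most fibres of $f$ are large. For continuous mappings, Gromov's waist theorem \cite{Gro} provides one large fibre, while most fibres may be small, see \cite{AG} for examples on the sphere.

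\medskip
We turn to Question~2. Put $\ell:=2kd^{k-1}$. For an $\R^k$-valued mapping $f$ with finite moments with respect to a probability measure $\mu$, set
\begin{equation}\label{eq-def-D}
\mathcal D_\mu(f):=\inf_q\frac{\det\Cov_\mu(q(f))}{\int|\det J_q(f)|^2\,d\mu}.
\end{equation}
Here $q\colon\R^k\to\R^k$ runs over the polynomial mappings of degree at most $\ell$ for which the denominator is nonzero, and $J_q$ is the Jacobian matrix. The number $\mathcal D_\mu(f)$ depends only on the moments of $f$ of order at most $2k\ell$. For linear $q$, the ratio equals $\det\Cov_\mu(f)$.

\begin{theorem}\label{th-moments}
There are constants $c(k,d),C(k,d)>0$ such that, for every $f\in\mathcal P_d(\gamma)^k$,
\[
c(k,d)\,\mathcal D_\gamma(f)\le\int\Delta_f\,d\gamma\le C(k,d)\,\mathcal D_\gamma(f).
\]
\end{theorem}

In these terms, the Gaussian result of \cite{Kos2} says that linear mappings $q$ suffice for a pair from one chaos. The quantity $\mathcal D_\mu(f)$ also measures the volume occupied by the law outside the Gaussian setting.

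\begin{theorem}\label{th-logconc}
There is a constant $C(k,d)$ such that, for every $n$, every log-concave probability measure $\mu$ on $\R^n$, and every polynomial mapping $f\colon\R^n\to\R^k$ of degree at most $d$,
\[
\mathcal D_\mu(f)^{\alpha/2}\mu(f\in A)\le C(k,d)\lambda_k(A)^\alpha
\]
for all Borel sets $A\subset\R^k$. Conversely, there is a Borel set $S\subset\R^k$ with
\[
\mu(f\in S)\ge\tfrac12\quad\text{and}\quad\lambda_k(S)\le C(k,d)\mathcal D_\mu(f)^{1/2}.
\]
\end{theorem}

The first assertion is of the type studied in \cite{KZ}. What we add is that, by the second assertion, the parameter $\mathcal D_\mu(f)$ is optimal for every $\mu$ and $f$.

The constants in Theorems~\ref{th-moments} and~\ref{th-logconc} come from compactness and are not explicit. We do not treat the product measures with merely bounded marginal densities considered in \cite{Kos1,Kos2}.

\subsection{Main ingredients of the proofs}
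Theorem~\ref{th-conc} follows from an entropy inequality. We write $H(\nu|\mu)$ for the relative entropy.

\begin{theorem}\label{th-entropy}
There is an absolute constant $C$ with the following property. Let $f\colon\R^n\to\R^k$ be a polynomial mapping of degree at most $d$ with $\Delta_f\not\equiv0$. Let $X$ be a random vector whose law $\nu$ has a bounded density with respect to the standard Gaussian measure $\gamma_n$. Then
\[
h(f(X))\le\log V(f)+\frac{kd}2\log\bigl(1+H(\nu|\gamma_n)\bigr)+Ckd.
\]
\end{theorem}

The difficulty is that the real fibres of $f$ may be strongly curved and may have many components. We pass to the complex fibres, which are minimal submanifolds of $\CC^n$. A Brownian motion on the complex fibre through $X$ preserves $f$, and it can be coupled with a free complex Brownian motion $X+W_t$ at mean square distance $2kt$, whatever $n$ is. A stochastic construction of this kind was used by Klartag \cite{Kla} to estimate neighbourhoods of complex-analytic sets.

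We combine this coupling with the heat kernel bound of Cheng, Li, and Yau \cite{CLY} and with an area bound for the real variety $\{\operatorname{Im}f=0\}\subset\CC^n$. This controls the conditional entropy of $f(X)$ given $X+W_t$. The logarithmic Sobolev inequality then removes the conditioning.

Theorems~\ref{th-moments} and~\ref{th-logconc} rest on the fact that a long orthonormal system of polynomials contains $k$ elements with a uniformly nondegenerate Malliavin matrix.

\begin{theorem}\label{th-algebr}
Let $k,m,N\in\mathbb N$ and $N>2\binom{m+k-1}{k-1}$. There is a constant $c(k,m,N)>0$ such that every orthonormal system $u_1,\ldots,u_N\in\mathcal P_m(\gamma)$ satisfies
\[
\max_{r_1<\ldots<r_k}\int\Delta_{(u_{r_1},\ldots,u_{r_k})}\,d\gamma\ge c(k,m,N).
\]
\end{theorem}

We prove it by restriction to a random sphere of bounded dimension. Restrictions to random two-dimensional subspaces play a similar role in \cite{Kos2}.

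\subsection{Notation}
We denote Lebesgue measure on $\R^k$ by $\lambda_k$ and $j$-dimensional Hausdorff measure by $\vol_j$. The Gaussian measure on $\R^n$ with mean $a$ and covariance $sI$ is $\gamma_{a,s}$. The space of polynomial mappings $\R^n\to\R^k$ of degree at most $d$ is $\mathcal P_d(\R^n;\R^k)$, and we extend its elements to $\CC^n$. For such a mapping $f$, let $\omega_f$ be the vector of all $k\times k$ minors of $J_f$. It has degree at most $k(d-1)$, and
\[
|\omega_f|^2=\det(J_fJ_f^*)\ \text{ on }\CC^n,\qquad|\omega_f|^2=\Delta_f\ \text{ on }\R^n.
\]
We write $\|p\|_{L^0(\mu)}:=\exp\int\log|p|\,d\mu$, so that $V(f)=\|\omega_f\|_{L^0(\gamma_n)}$. The law of a random vector $X$ is $\mathcal L(X)$, conditional entropy is $h(Y|U)$, and mutual information is $I(Y;U)$. The letters $c,C$ denote positive constants that may vary between occurrences. They are absolute unless a dependence is stated.

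\subsection{Structure of the paper}
Section~\ref{sect-aux} contains three auxiliary estimates. Theorem~\ref{th-entropy} is proved in Section~\ref{sect-entropy} and Theorem~\ref{th-algebr} in Section~\ref{sect-algebr}. The main results are deduced in Section~\ref{sect-main}.

\section{Auxiliary estimates}\label{sect-aux}

\subsection{Geometric means of polynomials}
We use the Carbery--Wright inequality \cite[Theorem~8]{CW}. It states that, if $\mu$ is a log-concave probability measure on $\R^n$ and $p$ is a polynomial mapping of degree at most $m\ge1$ with values in a Euclidean space, then
\begin{equation}\label{eq-CW}
\Bigl(\int|p|^{r/m}\,d\mu\Bigr)^{1/r}\mu(|p|\le s^m)\le Crs\qquad\text{for all }r\ge1,\ s>0.
\end{equation}

\begin{lemma}\label{lem-CW}
Let $\mu$ and $p$ be as above, with $\int|p|\,d\mu>0$. For all $s>0$, $r\ge1$, and all probability measures $\nu$,
\begin{gather}
\mu\bigl(|p|\le s^m\|p\|_{L^0(\mu)}\bigr)\le Cs,\label{eq-small}\\
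\|p\|_{L^0(\mu)}\le\|p\|_{L^r(\mu)}\le C(m,r)\|p\|_{L^0(\mu)},\label{eq-norms}\\
\int\Bigl|\log\frac{|p|}{\|p\|_{L^0(\mu)}}\Bigr|\,d\nu\le Cm\bigl(1+H(\nu|\mu)\bigr).\label{eq-change}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi=|p|^{1/m}$. By \eqref{eq-CW}, $\mu(Cr\xi\le e^{-u}\|\xi\|_{L^r(\mu)})\le e^{-u}$. Integration in $u>0$ and Jensen's inequality give
\[
\|\xi\|_{L^0(\mu)}\le\|\xi\|_{L^r(\mu)}\le eCr\|\xi\|_{L^0(\mu)}.
\]
This implies \eqref{eq-small} and \eqref{eq-norms}. With the normalization $\|\xi\|_{L^0(\mu)}=1$, we also obtain $\int(\xi^{1/2}+\xi^{-1/2})\,d\mu\le C$. Now \eqref{eq-change} follows from the inequality $\int\varphi\,d\nu\le H(\nu|\mu)+\log\int e^\varphi\,d\mu$ with $\varphi=\frac12|\log\xi|$.
\end{proof}

Suppose that polynomials $p^{(n)}$ of degree at most $m$ converge in $L^2(\gamma)$ to $p\ne0$. By \eqref{eq-small} and \eqref{eq-norms}, we have $p\ne0$ almost everywhere, and the functions $\log|p^{(n)}|$ are uniformly integrable. Hence $\|p^{(n)}\|_{L^0(\gamma)}\to\|p\|_{L^0(\gamma)}$, and \eqref{eq-norms} extends to $\mathcal P_m(\gamma)$. Since the geometric mean is multiplicative,
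\begin{equation}\label{eq-product}
c(m)\|p_1\|_{L^1(\gamma)}\|p_2\|_{L^1(\gamma)}\le\|p_1p_2\|_{L^1(\gamma)}\le C(m)\|p_1\|_{L^1(\gamma)}\|p_2\|_{L^1(\gamma)}
\end{equation}
for $p_1,p_2\in\mathcal P_m(\gamma)$.

The Hermite expansion gives $\int|\nabla p|^2\,d\gamma\le m\operatorname{Var}_\gamma(p)$ on $\mathcal P_m(\gamma)$. Together with the equivalence of norms, this shows that $f\mapsto\Delta_f$ is continuous from $\mathcal P_d(\gamma)^k$ to $\mathcal P_{2k(d-1)}(\gamma)$.

\subsection{Complexification}

\begin{lemma}\label{lem-complex}
Let $p\in\mathcal P_m(\R^n;\R^N)$ be nonzero, and let $G,G'$ be independent standard Gaussian vectors in $\R^n$. For every $t>0$,
\[
\E\log\bigl|p(\sqrt{1+t}\,G+i\sqrt t\,G')\bigr|\le\E\log|p(G)|+m\log(\sqrt{1+t}+\sqrt t).
\]
\end{lemma}

\begin{proof}
Let $\Phi(\theta)=p(G\cos\theta+G'\sin\theta)$ for $\theta\in\CC$. Then $e^{im\theta}\Phi(\theta)=Q(e^{i\theta})$, where $Q$ is a vector polynomial. The function $\log|Q|$ is subharmonic, so its mean over the circle of radius $e^{-\tau}<1$ is at most its mean over the unit circle. That is,
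\[
\frac1{2\pi}\int_0^{2\pi}\log|\Phi(\theta+i\tau)|\,d\theta\le m\tau+\frac1{2\pi}\int_0^{2\pi}\log|\Phi(\theta)|\,d\theta.
\]
For real $\theta$, we have $\Phi(\theta+i\tau)=p(G_\theta\cosh\tau+iG'_\theta\sinh\tau)$, where the pair
\[
(G_\theta,G'_\theta)=(G\cos\theta+G'\sin\theta,\,-G\sin\theta+G'\cos\theta)
\]
has the same law as $(G,G')$. Take expectations and choose $\sinh\tau=\sqrt t$.
\end{proof}

\subsection{Gaussian area of algebraic sets}
For $g\in\mathcal P_d(\R^n;\R^k)$ and a Borel function $\varphi\ge0$, the coarea formula reads
\begin{equation}\label{eq-coarea}
\int\varphi(g)\,|\omega_g|\,d\gamma_{a,s}=(2\pi s)^{-k/2}\int_{\R^k}\varphi(y)\,\mathcal A_{a,s}(\Sigma_g(y))\,dy.
\end{equation}
The case $k=1$ of the next lemma is due to Kane \cite{Kane}. We follow his argument with spheres in place of circles.

\begin{lemma}\label{lem-area}
Let $n\ge k$ and $g\in\mathcal P_d(\R^n;\R^k)$. Then $\mathcal A_{a,s}(\Sigma_g(y))\le d^k$ for all $a$, $s$, and $y$.
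\end{lemma}

\begin{proof}
By translation and dilation, we may take $a=0$ and $s=1$. Let $G_0,\ldots,G_k$ be independent standard Gaussian vectors in $\R^n$, and let $v(\theta)=g(\sum_j\theta_jG_j)$ for $\theta$ in the unit sphere $S^k\subset\R^{k+1}$.

For fixed $\theta$, the vector $\sum_j\theta_jG_j$ and its derivatives along an orthonormal tangent frame are independent standard Gaussian vectors. Given the first of them, the absolute Jacobian of $v$ at $\theta$ therefore has expectation $b_k|\omega_g(\sum_j\theta_jG_j)|$. Here $b_k=2^{k/2}\Gamma(\frac{k+1}2)/\sqrt\pi$ is the expected absolute determinant of a standard Gaussian $k\times k$ matrix.

By B\'ezout's theorem, each value of $v$ is taken at no more than $2d^k$ points with nonzero Jacobian. The area formula gives
\[
b_k\vol_k(S^k)\int\varphi(g)|\omega_g|\,d\gamma_n\le2d^k\int\varphi\,d\lambda_k.
\]
Since $b_k\vol_k(S^k)=2(2\pi)^{k/2}$, comparison with \eqref{eq-coarea} proves the assertion for almost all $y$.

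If a continuous cutoff with compact support in $\{\Delta_g>0\}$ is inserted into the integral defining $\mathcal A(\Sigma_g(y))$, the result is continuous in $y$. Hence $\mathcal A(\Sigma_g(y))$ is lower semicontinuous, and the bound holds for all $y$.
\end{proof}

\begin{corollary}\label{cor-lower}
Let $f\in\mathcal P_d(\R^n;\R^k)$ with $\Delta_f\not\equiv0$. Let the law $\nu$ of $X$ have a bounded density with respect to $\gamma_{a,s}$. Then $f(X)$ has a density with finite entropy, and
\[
h(f(X))\ge\int\log|\omega_f|\,d\nu-H(\nu|\gamma_{a,s})+\frac k2\log(2\pi s)-k\log d.
\]
\end{corollary}

\begin{proof}
Since $\omega_f\ne0$ almost everywhere, \eqref{eq-coarea} shows that $f(X)$ has a density $\varrho$. Its entropy is less than $+\infty$ because $\E|f(X)|^2<\infty$. Let $w=d\nu/d\gamma_{a,s}$. By Jensen's inequality, \eqref{eq-coarea}, and Lemma~\ref{lem-area},
\[
\int\log\frac{\varrho(f)|\omega_f|}{w}\,d\nu\le\log\int\varrho(f)|\omega_f|\,d\gamma_{a,s}\le\log\bigl(d^k(2\pi s)^{-k/2}\bigr).
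\]
The functions $\log|\omega_f|$ and $\log w$ are $\nu$-integrable, so this is the claim.
\end{proof}

\section{Entropy estimate}\label{sect-entropy}

In this section, $f$, $X$, and $\nu$ are as in Theorem~\ref{th-entropy}. We write
\[
Y=f(X),\qquad\omega=\omega_f,\qquad m=k(d-1).
\]
After adding an independent Gaussian coordinate, we may assume that $n>k$. We identify $\CC^n$ with $\R^{2n}$, and all traces and Hessians below are real. Let $W$ be a standard Brownian motion in $\R^{2n}$ independent of $X$, and let $\mathcal F_t=\sigma(X,W_s\colon s\le t)$.

\subsection{Brownian motion on a complex fibre}
Let
\[
\Omega=\{z\in\CC^n\colon\omega(z)\ne0\},\qquad M_y=\{z\in\CC^n\colon f(z)=y\}.
\]
The critical values of $f\colon\CC^n\to\CC^k$ lie in a proper algebraic subset, which meets $\R^k$ in a $\lambda_k$-null set. Since $Y$ has a density, almost surely $M_Y\subset\Omega$. Then $M_Y$ is a closed complex submanifold of real dimension $l:=2(n-k)$.

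For $z\in\Omega$, let $P(z)$ be the orthogonal projection onto $\ker J_f(z)$. It is complex linear and smooth in $z$. Consider the It\^o equation
\[
dZ_t=P(Z_t)\,dW_t,\qquad Z_0=X,
\]
up to its lifetime in $\Omega$. The Hessian of a holomorphic function has zero trace on every complex subspace. Hence It\^o's formula gives $df(Z_t)=J_f(Z_t)P(Z_t)\,dW_t=0$, and $Z_t\in M_Y$.

If the lifetime were finite, then $Z$, being a stochastic integral with bounded integrand, would converge to a point of the closed set $M_Y\subset\Omega$, and the solution could be continued. So $Z$ is defined for all times. It is a martingale with finite moments of all orders. Since $I-P$ has real rank $2k$,
\begin{equation}\label{eq-distance}
\E|X+W_t-Z_t|^2=\E\Bigl|\int_0^t(I-P(Z_s))\,dW_s\Bigr|^2=2kt.
\end{equation}

A complex submanifold has zero mean curvature, so its Laplace--Beltrami operator is $u\mapsto\tr(P\nabla^2u)$. Thus $Z$ is the Brownian motion on $M_Y$. Its transition density $p_t(z,w)$ with respect to $\vol_l$ is the heat kernel, which is continuous and symmetric, see \cite[Chapter~4]{Hsu}. Put
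\[
g_t(w)=(2\pi t)^{-l/2}e^{-|w|^2/(2t)},\qquad w\in\CC^n.
\]
Part (a) of the next lemma is the comparison theorem of \cite{CLY}. We include its short proof.

\begin{lemma}\label{lem-BM}
Let $t>0$.
\begin{enumerate}
\item[(a)] If $M_y\subset\Omega$ and $z,w\in M_y$, then $p_t(z,w)\le g_t(w-z)$.
\item[(b)] One has $\E\log|\omega(Z_t)|\le\E\log|\omega(X+W_t)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $u(s,w)=g_s(w-z)$ satisfies
\[
\partial_su-\tfrac12\tr(P\nabla^2u)=\frac{|(I-P)(w-z)|^2}{2s^2}\,u\ge0.
\]
Therefore, for $\delta>0$ and for the process started at $w$, the process $u(t+\delta-s,Z_s)$, $0\le s\le t$, is a nonnegative supermartingale. It follows that
\[
\int_{M_y}p_t(w,w')g_\delta(w'-z)\,\vol_l(dw')\le g_{t+\delta}(w-z).
\]
On a small neighbourhood of $z$ in $M_y$, the functions $g_\delta(\cdot-z)$ form an approximate identity as $\delta\to0$. Hence $p_t(w,z)\le g_t(w-z)$.

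(b) For $\delta>0$, the function $u=\frac12\log(\delta+|\omega|^2)$ is smooth and plurisubharmonic, with derivatives of polynomial growth. The same is true in $z$ of $F(s,z)=\E u(z+W_{t-s})$, and $\partial_sF+\frac12\tr\nabla^2F=0$. The drift of $F(s,Z_s)$ therefore equals
\[
-\tfrac12\tr\bigl((I-P)\nabla^2F\bigr).
\]
It is nonpositive, because the range of $I-P$ is a complex subspace. Thus $\E u(Z_t)\le\E F(0,X)=\E u(X+W_t)$. Let $\delta\to0$ and use monotone convergence.
\end{proof}

\subsection{Conditional entropy}
The following lemma is the main step.

\begin{lemma}\label{lem-key}
For every $t>0$,
\[
h(Y\mid X+W_t)\le\E\log|\omega(X+W_{2t})|+\frac k2\log(2\pi t)+k\log d+k.
\]
\end{lemma}

\begin{proof}
We first show that, for every $u\in\CC^n$,
\begin{equation}\label{eq-slice}
\int_{\R^k}\int_{M_y\cap\Omega}\frac{g_t(w-u)}{|\omega(w)|}\,\vol_l(dw)\,dy\le(2\pi t)^{k/2}d^k.
\end{equation}
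The mapping $\operatorname{Im}f$ belongs to $\mathcal P_d(\R^{2n};\R^k)$ and is a submersion on $\Omega$. Hence
\[
\Sigma:=\{w\in\Omega\colon\operatorname{Im}f(w)=0\}
\]
is an open subset of the $(2n-k)$-dimensional manifold $\Sigma_{\operatorname{Im}f}(0)$.

We estimate the coarea factor of $f\colon\Sigma\to\R^k$ at a point $w$. Let $J=J_f(w)$ and $B=J^*(JJ^*)^{-1}$. The tangent space of $\Sigma$ is the orthogonal sum $\ker J\oplus B\R^k$, and $JB=I$. The real Gram matrix of the columns of $B$ is $\operatorname{Re}T$, where $T=B^*B=(JJ^*)^{-1}$. By the concavity of $\log\det$ on positive Hermitian matrices,
\[
\det\operatorname{Re}T=\det\tfrac12(T+\overline T)\ge\det T=|\omega(w)|^{-2}.
\]
So the coarea factor $(\det\operatorname{Re}T)^{-1/2}$ is at most $|\omega(w)|$. The left-hand side of \eqref{eq-slice} is therefore at most
\[
\int_\Sigma g_t(w-u)\,\vol_{2n-k}(dw)=(2\pi t)^{k/2}\mathcal A_{u,t}(\Sigma),
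\]
and Lemma~\ref{lem-area} gives \eqref{eq-slice}.

Now put $U=X+W_t$. Let $\varrho(y|u)$ be the conditional density of $Y$ given $U=u$. Since $\E|Y|^2<\infty$, the positive part of $-\log\varrho(Y|U)$ is integrable. We may assume that $h(Y|U)>-\infty$, so that $\log\varrho(Y|U)$ is integrable.

Given $\mathcal F_t$, the point $Z_{2t}$ has density $p_t(Z_t,\cdot)$ with respect to $\vol_l$ on $M_Y$. The pair $(Y,U)$ is $\mathcal F_t$-measurable. Hence, given $(Y,U)$, the point $Z_{2t}$ also has a density on $M_Y$, which we denote by $\kappa(\cdot|Y,U)$. Consider
\[
R_1=\frac{\kappa(Z_{2t}|Y,U)}{p_t(Z_t,Z_{2t})},\qquad
R_2=\frac{p_t(Z_t,Z_{2t})}{g_t(Z_{2t}-U)},\qquad
R_3=\frac{g_t(Z_{2t}-U)}{|\omega(Z_{2t})|\,\kappa(Z_{2t}|Y,U)\,\varrho(Y|U)}.
\]
Conditioning on $\mathcal F_t$ gives $\E R_1\le1$. Conditioning on $U$ and using \eqref{eq-slice} gives $\E R_3\le(2\pi t)^{k/2}d^k$. By Lemma~\ref{lem-BM}(a), the martingale property of $Z$, and \eqref{eq-distance},
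\[
\E\log R_2\le\frac1{2t}\E\bigl(|Z_{2t}-U|^2-|Z_{2t}-Z_t|^2\bigr)=\frac1{2t}\E|Z_t-U|^2=k.
\]
Each $\log R_j$ has an integrable positive part. Applying Jensen's inequality to $R_1$ and $R_3$ and adding the three estimates, we get
\[
h(Y|U)-\E\log|\omega(Z_{2t})|=\E\log(R_1R_2R_3)\le k+\frac k2\log(2\pi t)+k\log d.
\]
Lemma~\ref{lem-BM}(b) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th-entropy}}
Set
\[
L=H(\nu|\gamma_n),\qquad \Theta=h(Y)-\log V(f).
\]
Both numbers are finite, the second by Corollary~\ref{cor-lower}.

Let $G$ denote an independent standard Gaussian vector in $\R^n$. We use the Gaussian logarithmic Sobolev inequality in the following form, see \cite[Theorem~5.2.1]{BGL}: for every random vector $\xi$ in $\R^n$ and every $r\in(0,1)$,
\begin{equation}\label{eq-LSI}
H\bigl(\mathcal L(r\xi+\sqrt{1-r^2}\,G)\,\big|\,\gamma_n\bigr)\le r^2H(\mathcal L(\xi)|\gamma_n).
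\end{equation}
Put $X_r=rX+\sqrt{1-r^2}\,G$ and
\[
K(r):=\E H\bigl(\mathcal L(X_r|Y)\,\big|\,\gamma_n\bigr)=I(Y;X_r)+H(\mathcal L(X_r)|\gamma_n).
\]

We first estimate $K(r_0)$ for $r_0=2^{-1/2}$. If $X$ were standard Gaussian, its conditional law given $X_{r_0}=x$ would be $\gamma_{r_0x,1/2}$. The actual conditional law $\nu_x$ has a bounded density with respect to this measure. By the chain rule for relative entropy,
\[
L=H(\mathcal L(X_{r_0})|\gamma_n)+\int H(\nu_x|\gamma_{r_0x,1/2})\,\mathcal L(X_{r_0})(dx).
\]
Applying Corollary~\ref{cor-lower} to each $\nu_x$ and averaging, we obtain
\[
h(Y|X_{r_0})\ge\int\log|\omega|\,d\nu-L+H(\mathcal L(X_{r_0})|\gamma_n)-k\log d.
\]
By \eqref{eq-change}, the integral is at least $\log V(f)-Cm(1+L)$. Consequently,
\begin{equation}\label{eq-K}
K(r_0)\le\Theta+Ckd(1+L).
\end{equation}

Now choose
\[
t=3+4L,\qquad r=(1+t)^{-1/2},\qquad\eta=\frac{r^2}{r_0^2}=\frac1{2(1+L)}.
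\]
The imaginary part of $X+W_t$ is independent of $X$ and of the real part. Hence $I(Y;X+W_t)=I(Y;X_r)$. We apply \eqref{eq-LSI}, with $r/r_0$ in place of $r$, to the conditional laws of $X_{r_0}$ given $Y$. Together with \eqref{eq-K}, this gives
\begin{equation}\label{eq-info}
I(Y;X+W_t)\le K(r)\le\eta K(r_0)\le\eta\Theta+Ckd.
\end{equation}

Next, write $X+W_{2t}=\sqrt{1+2t}\,\xi+i\sqrt{2t}\,\xi'$ with real $\xi,\xi'$. By \eqref{eq-LSI},
\[
H(\mathcal L(\xi,\xi')|\gamma_{2n})\le\frac L{1+2t}\le1.
\]
Apply \eqref{eq-change} to the polynomial mapping $(x,x')\mapsto\omega(\sqrt{1+2t}\,x+i\sqrt{2t}\,x')$, and then use Lemma~\ref{lem-complex}. Since $1+2t\le8(1+L)$, we get
\[
\E\log|\omega(X+W_{2t})|\le\log V(f)+\frac m2\log(1+L)+Cm.
\]
As $m+k=kd$, Lemma~\ref{lem-key} yields
\[
h(Y\mid X+W_t)\le\log V(f)+\frac{kd}2\log(1+L)+Ckd.
\]
Adding \eqref{eq-info}, we arrive at
\[
(1-\eta)\Theta\le\frac{kd}2\log(1+L)+Ckd.
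\]
Finally, $(1-\eta)^{-1}\le1+2\eta\le2$ and $2\eta\log(1+L)\le1$. Hence $\Theta\le\frac{kd}2\log(1+L)+Ckd$. \qed

\section{Algebraic estimate}\label{sect-algebr}

\subsection{Polynomial mappings of small rank}

\begin{lemma}\label{lem-rank}
Let $N>2\binom{m+k-1}{k-1}$. Let $v\colon S^{N-1}\to\R^N$ be the restriction of a polynomial mapping of degree at most $m$. If the components of $v$ are linearly independent on $S^{N-1}$, then the differential of $v$ has rank at least $k$ at some point.
\end{lemma}

\begin{proof}
Let $j\ge1$ be the maximal rank, attained at a point $\theta_0$. Choose a great $j$-dimensional sphere $T$ through $\theta_0$ on whose tangent space the differential is injective. By the constant rank theorem, $v(T)$ contains the image of a neighbourhood of $\theta_0$.

A linear combination of the components that vanishes on $T$ therefore vanishes on this neighbourhood, and hence on $S^{N-1}$ by analyticity. So the components are linearly independent on $T$. On a $j$-dimensional sphere, the polynomials of degree at most $m$ are spanned by the monomials of degree at most one in the last coordinate. Thus $N\le2\binom{m+j}j$, which forces $j\ge k$.
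\end{proof}

\subsection{Proof of Theorem~\ref{th-algebr}}
By approximation and Gram--Schmidt orthogonalization, we may assume that $u=(u_1,\ldots,u_N)\in\mathcal P_m(\R^n;\R^N)$.

Let $\sigma$ be the uniform probability measure on $S^{N-1}$. Let $\mathcal Q$ be the finite-dimensional space of restrictions to $S^{N-1}$ of elements of $\mathcal P_m(\R^N;\R^N)$. For $v\in\mathcal Q$, set
\[
\Phi(v)=\sum_{r_1<\ldots<r_k}\int\det\bigl(\langle\nabla_Sv_{r_i},\nabla_Sv_{r_j}\rangle\bigr)_{i,j\le k}\,d\sigma,
\qquad
R(v)=\det\bigl(v_i(e_j)\bigr)_{i,j\le N},
\]
where $\nabla_S$ is the spherical gradient and $e_1,\ldots,e_N$ is the standard basis. By Lemma~\ref{lem-rank}, $\Phi(v)>0$ whenever $R(v)\ne0$.

Let $G_1,\ldots,G_N$ be independent standard Gaussian vectors in $\R^n$, and consider the random element $v(\theta)=u(\sum_j\theta_jG_j)$ of $\mathcal Q$. Orthonormality gives
\[
\E\int|v|^2\,d\sigma=N,\qquad\E R(v)^2=\E\det\bigl(u_i(G_j)\bigr)^2=N!.
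\]
The variable $R(v)$ is a Gaussian polynomial of degree at most $mN$. By Lemma~\ref{lem-CW} and Markov's inequality, there is $a=a(m,N)>0$ such that, with probability at least $1/2$, the element $v$ lies in the compact set
\[
\mathcal K=\Bigl\{v\in\mathcal Q\colon\int|v|^2\,d\sigma\le4N,\ |R(v)|\ge a\Bigr\}.
\]
Hence $\E\Phi(v)\ge\frac12\min_{\mathcal K}\Phi$, a positive number depending only on $k,m,N$.

On the other hand, fix $\theta$ and an orthonormal tangent frame at $\theta$. The differential of $v$ in this frame is $J_u(G)\Gamma$, where $G=\sum_j\theta_jG_j$ and $\Gamma$ is a standard Gaussian $n\times(N-1)$ matrix independent of $G$. The Cauchy--Binet formula gives
\[
\E\Phi(v)=k!\binom{N-1}k\sum_{r_1<\ldots<r_k}\int\Delta_{(u_{r_1},\ldots,u_{r_k})}\,d\gamma_n,
\]
and the theorem follows. \qed

\section{Proofs of the main results}\label{sect-main}

\subsection{Reduction to finitely many variables}\label{subsect-approx}
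Let $f\in\mathcal P_d(\gamma)^k$ with $\Delta_f\not\equiv0$, and let $f^{(n)}\in\mathcal P_d(\R^n;\R^k)$ converge to $f$ in $L^2(\gamma)$. By the remarks after Lemma~\ref{lem-CW},
\[
V(f^{(n)})\to V(f),\qquad\int\Delta_{f^{(n)}}\,d\gamma\to\int\Delta_f\,d\gamma>0.
\]
By \cite[Theorem~4.1]{NNP}, a sequence in $\mathcal P_d(\gamma)^k$ that converges in law, and whose expected Malliavin determinants are bounded away from zero, converges in total variation. Therefore,
\[
\sup_A\bigl|\gamma(f^{(n)}\in A)-\gamma(f\in A)\bigr|\to0.
\]

\subsection{Proof of Theorem~\ref{th-conc}}
First let $f\in\mathcal P_d(\R^n;\R^k)$ and $\varepsilon\in(0,1)$. By continuity, there is $s>0$ with
\[
\int\min(\varrho_f,s)\,d\lambda_k=\varepsilon.
\]
The set $S=\{\varrho_f\ge s\}$ satisfies $\gamma_n(f\notin S)\le\varepsilon$ and $\lambda_k(S)\le\varepsilon/s$.

Let $X$ have the law $\nu$ with density $\varepsilon^{-1}\min(1,s/\varrho_f(f))$ with respect to $\gamma_n$. Then $H(\nu|\gamma_n)\le\log(1/\varepsilon)$. The density of $f(X)$ is $\varepsilon^{-1}\min(\varrho_f,s)\le s/\varepsilon$, so $h(f(X))\ge\log(\varepsilon/s)$. By Theorem~\ref{th-entropy},
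\[
\lambda_k(S)\le\frac\varepsilon s\le e^{h(f(X))}\le C^{kd}\bigl(1+\log(1/\varepsilon)\bigr)^{kd/2}V(f).
\]

For general $f$, take $\varepsilon=\frac12e^{-t^2}$, so that $1+\log(1/\varepsilon)\le3t^2$. Choose $n$ so large that $V(f^{(n)})\le2V(f)$ and the laws of $f^{(n)}$ and $f$ differ by at most $\varepsilon$ on every set. The set $S$ constructed for $f^{(n)}$ has the required properties. \qed

\subsection{Proof of Theorem~\ref{th-two-sided}}
Write $V=V(f)$ and $m=k(d-1)$. Note that $d^k\le2^m$ and $1\le\alpha kd\le2$.

By Subsection~\ref{subsect-approx}, it suffices to prove the upper bound in \eqref{eq-lorentz} for $f\in\mathcal P_d(\R^n;\R^k)$. For $s>0$, the estimates \eqref{eq-small}, \eqref{eq-coarea}, and Lemma~\ref{lem-area} give
\begin{equation}\label{eq-split}
\gamma_n(f\in A)\le\gamma_n(|\omega_f|\le s^mV)+\frac1{s^mV}\int_{\{f\in A\}}|\omega_f|\,d\gamma_n\le Cs+\frac{2^m\lambda_k(A)}{s^mV}.
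\end{equation}
Taking $s=2(\lambda_k(A)/V)^\alpha$ proves the upper bound. For the lower bound, let $A$ be the set from Theorem~\ref{th-conc} with $t=1$. Then $\gamma(f\in A)\ge1/2$ and $\lambda_k(A)^\alpha\le CV^\alpha$.

The set $\{V\varrho_f\ge e^{kdt}\}$ has measure at most $Ve^{-kdt}$. Hence \eqref{eq-lorentz} gives
\[
\gamma\bigl(V\varrho_f(f)\ge e^{kdt}\bigr)\le Ce^{-t}.
\]
For $t\ge1$, Theorem~\ref{th-conc} with $\sqrt t$ in place of $t$ gives
\[
\gamma\bigl(V\varrho_f(f)\le e^{-kdt}\bigr)\le\gamma(f\notin S)+\frac{e^{-kdt}}V\lambda_k(S)\le e^{-t}+\bigl(C\sqrt t\,e^{-t}\bigr)^{kd}.
\]
This is at most $2e^{-t/2}$ once $t$ exceeds an absolute constant, which proves \eqref{eq-equip}. Since $h(f)=-\int\log\varrho_f(f)\,d\gamma$, integration in $t$ yields \eqref{eq-entropy}. \qed

\subsection{Proof of Corollary~\ref{cor-main}}
Suppose that $\Delta_f\not\equiv0$. For $\nu=\gamma_n$, the estimate \eqref{eq-K} and Theorem~\ref{th-entropy} give $K(r_0)\le Ckd$. A probability measure with mean $b$ has relative entropy at least $|b|^2/2$ with respect to $\gamma_n$. Therefore,
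\[
K(r_0)\ge\tfrac12\E\bigl|\E(X_{r_0}\mid f(X))\bigr|^2=\tfrac14\E\bigl|\E(X\mid f(X))\bigr|^2,
\]
which proves \eqref{eq-cond-exp} in this case.

For arbitrary $f$, apply this to $Y_\delta=f(X)+\delta X'$, where $X'$ is an independent standard Gaussian vector in $\R^k$. For every bounded continuous $\varphi\colon\R^k\to\R^n$,
\[
\E\bigl(2\langle X,\varphi(Y_\delta)\rangle-|\varphi(Y_\delta)|^2\bigr)\le\E|\E(X|Y_\delta)|^2\le Ckd.
\]
Letting $\delta\to0$ and taking the supremum over $\varphi$ gives \eqref{eq-cond-exp}.

To prove \eqref{eq-fibres}, put $\varepsilon=s^{1/3}$, which we may assume to be smaller than a suitable absolute constant. Theorem~\ref{th-conc} provides $S$ with $\gamma_n(f\notin S)\le\varepsilon$ and $\lambda_k(S)\le\varepsilon^{-kd}V(f)$. Let
\[
A=\{y\in S\colon\mathcal A(\Sigma_f(y))\le\varepsilon^{3kd}\}.
\]
By \eqref{eq-coarea}, $\int_{\{f\in A\}}|\omega_f|\,d\gamma_n\le\varepsilon^{2kd}V(f)$. The first inequality in \eqref{eq-split}, with $\varepsilon$ in place of $s$, now gives $\gamma_n(f\in A)\le C\varepsilon$. Adding $\gamma_n(f\notin S)$ completes the proof. \qed

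\subsection{Proof of Theorem~\ref{th-moments}}
From now on, constants may depend on $k$ and $d$. For any $\mu$ and $f$ in \eqref{eq-def-D}, one of the following two cases occurs.

\smallskip\noindent
{\it Case 1: some nonzero polynomial $q_1$ of degree at most $\ell$ satisfies $q_1(f)=0$ almost everywhere.} Take $q_1$ of minimal degree. It is nonconstant, and by minimality $(\partial_jq_1)(f)\not\equiv0$ for some $j$. Complete $q_1$ to a mapping $q$ by the coordinates $y_i$, $i\ne j$. The numerator in \eqref{eq-def-D} vanishes and the denominator does not, so $\mathcal D_\mu(f)=0$.

\smallskip\noindent
{\it Case 2: there is no such polynomial.} Then $\Cov_\mu(q(f))$ is invertible for every admissible $q$. The ratio in \eqref{eq-def-D} does not change when an invertible affine mapping is applied to $q$. We may therefore restrict to the compact set of those $q$ for which $q(f)$ is centered with identity covariance. For one such $q$,
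\begin{equation}\label{eq-attained}
\mathcal D_\mu(f)^{-1}=\int|\det J_q(f)|^2\,d\mu<\infty.
\end{equation}

Now let $\mu=\gamma$. The chain rule gives $\Delta_{q(f)}=|\det J_q(f)|^2\Delta_f$. By \eqref{eq-product}, for every $q$ of degree at most $\ell$,
\begin{equation}\label{eq-chain}
c\int\Delta_{q(f)}\,d\gamma\le\int|\det J_q(f)|^2\,d\gamma\int\Delta_f\,d\gamma\le C\int\Delta_{q(f)}\,d\gamma.
\end{equation}

For the upper bound in the theorem, let $g=q(f)$. An orthogonal change of the components makes $\Cov_\gamma(g)$ diagonal and preserves $\Delta_g$. Hadamard's inequality and \eqref{eq-product} then give
\[
\int\Delta_g\,d\gamma\le C\prod_{j=1}^k\int|\nabla g_j|^2\,d\gamma\le C\prod_{j=1}^k\operatorname{Var}_\gamma(g_j)=C\det\Cov_\gamma(g).
\]
By \eqref{eq-chain}, taking the infimum over $q$ gives $\int\Delta_f\,d\gamma\le C\mathcal D_\gamma(f)$.

For the lower bound, only Case~2 needs to be considered. The polynomials in $f$ of degree at most $\ell$ then form a subspace of $\mathcal P_{d\ell}(\gamma)$ of dimension
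\[
N=\frac{\ell+k}k\binom{\ell+k-1}{k-1}>2d^{k-1}\binom{\ell+k-1}{k-1}\ge2\binom{d\ell+k-1}{k-1}.
\]
Apply Theorem~\ref{th-algebr} to an orthonormal basis of this subspace. We obtain a mapping $q$ such that the components of $q(f)$ are orthonormal and $\int\Delta_{q(f)}\,d\gamma\ge c$. Since $\det\Cov_\gamma(q(f))\le1$, it follows from \eqref{eq-chain} that
\[
\mathcal D_\gamma(f)\le\Bigl(\int|\det J_q(f)|^2\,d\gamma\Bigr)^{-1}\le C\int\Delta_f\,d\gamma.
\]
This completes the proof. \qed

\subsection{Localization}
The next lemma is a form of the localization principle of Lov\'asz and Simonovits \cite{LS} and of Fradelizi and Gu\'edon \cite{FG}.

\begin{lemma}\label{lem-loc}
Let $\mu$ be a log-concave probability measure on $\R^n$, and let $\varphi_1,\ldots,\varphi_N$ be continuous functions of polynomial growth. There is a log-concave probability measure $\nu$, supported on an affine subspace of dimension at most $N+1$, such that $\int\varphi_j\,d\nu=\int\varphi_j\,d\mu$ for all $j$.
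\end{lemma}

\begin{proof}
Put $\varphi_0(x)=|x|^2$. Let $\mathcal K$ be the set of log-concave probability measures that give $\varphi_0,\ldots,\varphi_N$ the same integrals as $\mu$. By \cite{Bor}, log-concavity is preserved under weak limits, and the moments of each order are bounded on $\mathcal K$. So $\mathcal K$ is weakly compact, and we can choose $\nu\in\mathcal K$ whose barycenter $b$ has maximal norm.

The measure $\nu$ has a density on the affine hull $b+F$ of its support, where $F$ is a linear subspace. Suppose that $\dim F\ge N+2$. The mapping
\[
\theta\mapsto\Bigl(\int_{\{\langle x-b,\theta\rangle>0\}}\Bigl(\varphi_j-\int\varphi_j\,d\mu\Bigr)\,d\nu\Bigr)_{j=0}^N
\]
is odd and continuous on the unit sphere of $F$. By the Borsuk--Ulam theorem, it has a zero. The normalized restrictions of $\nu$ to the two corresponding half-spaces belong to $\mathcal K$. Their barycenters are distinct, and $b$ lies strictly between them. One of them therefore has larger norm than $b$, a contradiction.
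\end{proof}

\subsection{Proof of Theorem~\ref{th-logconc}}
In Case~1, the first assertion is trivial and we take $S=\{q_1=0\}$. Assume Case~2, and write $\mathcal D=\mathcal D_\mu(f)>0$.

Let $q$ be as in \eqref{eq-attained}, and set
\[
S=\bigl\{y\in\R^k\colon|q(y)|\le2\sqrt k,\ |\det J_q(y)|\ge c\,\mathcal D^{-1/2}\bigr\}.
\]
For small enough $c$, Chebyshev's inequality and Lemma~\ref{lem-CW} give $\mu(f\in S)\ge1/2$. By the area formula and B\'ezout's theorem,
\[
c\,\mathcal D^{-1/2}\lambda_k(S)\le\int_S|\det J_q|\,d\lambda_k\le\ell^k\lambda_k\bigl(\{|y|\le2\sqrt k\}\bigr).
\]
This proves the second assertion.

For the first assertion, by the regularity of Borel measures it suffices to show that
\begin{equation}\label{eq-psi}
\int\psi(f)\,d\mu\le C\bigl(\mathcal D^{-1/2}\|\psi\|_{L^1(\R^k)}\bigr)^\alpha
\end{equation}
for every continuous compactly supported $\psi\colon\R^k\to[0,1]$.

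Apply Lemma~\ref{lem-loc} to $\psi(f)$ and to all monomials in $f$ of degree at most $2k\ell$. Replacing $\mu$ by the resulting measure changes neither side of \eqref{eq-psi}. After an affine change of variables, we may thus assume that $\mu$ is isotropic on $\R^n$ with $1\le n\le C$. The case $n=0$ is excluded because $\mathcal D>0$.

By the standard bounds for isotropic log-concave densities in a fixed dimension, see \cite[Section~5]{LV}, the density $w$ of $\mu$ satisfies
\[
c\,I_{\{|x|\le c\}}\le w(x)\le Ce^{-c|x|}.
\]
Hence the norms of $L^2(\mu)$ and $L^2(\gamma_n)$ are uniformly equivalent on polynomials of degree at most $kd\ell$. The same is then true of variances, and thus of covariance matrices viewed as quadratic forms. By Theorem~\ref{th-moments},
\[
\mathcal D\le C\mathcal D_{\gamma_n}(f)\le C\int\Delta_f\,d\gamma_n\le C\int\Delta_f\,d\mu.
\]
Consequently, some $k\times k$ minor $p$ of $J_f$ satisfies $\|p\|_{L^2(\mu)}\ge c\,\mathcal D^{1/2}$.

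Apply the area formula and B\'ezout's theorem in the $k$ variables corresponding to $p$, and integrate the upper bound for $w$ in the remaining variables. This gives $\int\psi(f)|p|\,d\mu\le C\|\psi\|_{L^1(\R^k)}$. With $m=k(d-1)$, Lemma~\ref{lem-CW} yields, for every $s>0$,
\[
\int\psi(f)\,d\mu\le\mu\bigl(|p|\le s^m\mathcal D^{1/2}\bigr)+\frac{C\|\psi\|_{L^1(\R^k)}}{s^m\mathcal D^{1/2}}\le Cs+\frac{C\|\psi\|_{L^1(\R^k)}}{s^m\mathcal D^{1/2}}.
\]
Taking $s=(\mathcal D^{-1/2}\|\psi\|_{L^1(\R^k)})^\alpha$ proves \eqref{eq-psi}. \qed

\end{document}
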